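\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ric}{\mathrm{r}}
\newcommand{\ein}{\mathrm{e}}
\newcommand{\sca}{\mathrm{s}}
\newcommand{\sym}{\mathrm{b}}
\newcommand{\bg}{\overline g}
\newcommand{\bei}{\overline{\mathrm e}}
\newcommand{\bsc}{\overline{\mathrm s}}
\newcommand{\bW}{\overline W}
\newcommand{\cR}{\mathcal R}
\newcommand{\hi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weakly Einstein conformal products]{Weakly Einstein conformal products
without genericity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Riemannian four-manifold is weakly Einstein if $R_{ikpq}R_j{}^{kpq}$ is
pointwise proportional to the metric. We describe all such metrics conformal to
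the product of a three-manifold and an interval, near every point where the Weyl
and traceless Ricci tensors are both nonzero. Either the conformal factor is
constant along the interval, or the metric lies in one of two families given by
ordinary differential equations. It follows that, near such points, all weakly
Einstein conformal products are warped products with one-dimensional fibres,
characterized by a single tensor equation. This removes the genericity
hypotheses from a theorem of Derdzinski, Park and Shin, one part of which we
also correct. Finally, we construct a weakly Einstein metric on $S^2\times S^2$
that is neither Einstein nor conformally flat, and prove a uniqueness theorem
for it.
\end{abstract}

\maketitle

\section{Introduction}
A Riemannian four-manifold is called \emph{weakly Einstein} \cite{EPS1} if the
tensor $R_{ikpq}R_j{}^{kpq}$ is pointwise proportional to the metric. Einstein
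metrics have this property, and so do scalar-flat conformally flat ones.
Following \cite{DPS}, we call all other weakly Einstein metrics \emph{proper}.
We say that a point is \emph{regular} if neither the Weyl tensor nor the
traceless Ricci tensor vanishes there.

Euh, Park and Sekigawa \cite{EPS2} found a homogeneous proper example, and
Arias-Marco and Kowalski \cite{AK} classified the homogeneous case. K\"ahler
examples appeared in \cite{DEKP}. Derdzinski, Park and Shin \cite{DPS} then
studied \emph{conformal products}, that is, metrics conformal to Riemannian
products, and classified those of type $2+2$ near regular points. For the type
$3+1$, \cite[Theorem 16.2]{DPS} covers two situations: $W^+$ has three distinct
eigenvalues, or it has a repeated one and its simple eigenvalue is $-\sca/12$,
where $\sca$ is the scalar curvature. The other two possible simple eigenvalues,
$\sca/6$ and $-\sca/3$, were left open. Subsequent work has dealt with Ricci
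solitons \cite{PS} and self-dual metrics \cite{PM}.

Our main result, Theorem~\ref{main}, treats the type $3+1$ at all regular
points, with no assumption on the spectrum of $W^+$. It states that the
conformal factor is constant along the one-dimensional factor, except in the two
families of Theorem~\ref{exone}. The second of these families is new.
Theorem~\ref{allcp} combines this with the $2+2$ classification: near regular
points, the weakly Einstein conformal products of both types are precisely the
warped products $\gamma+f^2dt^2$ satisfying equation \eqref{ph} below.

Theorem~\ref{extwo} provides elementary solutions of \eqref{ph}, some of them
scalar-flat. They show that the case of three distinct eigenvalues in
\cite[Theorem 16.2]{DPS} is incomplete as stated; see Sect.~\ref{pn}. (The
numbering and statements of \cite{DPS} are quoted from its arXiv version, the
only one consulted.) Theorem~\ref{excpt} gives a proper weakly Einstein metric
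on $S^2\times S^2$. We know of no earlier compact proper example. By
Theorem~\ref{uniq}, it is essentially the only one among real-analytic conformal
products of closed surfaces.

Like \cite[Theorem 16.2]{DPS}, our description of the warped case ends in a
system of partial differential equations, which we do not integrate in general.
Sect.~\ref{pn} lists what remains open. The proof of Theorem~\ref{main} does not
use the classification theorems of \cite{DPS}.

\section{Preliminaries}
All data are smooth and manifolds are connected. We write $R,W,\ric,\ein,\sca$
for the curvature, Weyl, Ricci and traceless Ricci tensors and the scalar
curvature of a metric $g$, with bars for those of $\bg$. In an orthonormal
frame, $R_{1212}$ is a sectional curvature. By \cite[formula (4.7)]{DEKP}, a
metric in dimension four is weakly Einstein if and only if
\begin{equation}\label{iff}
6W\ein=-\sca\,\ein,\qquad\text{where }[W\ein]_{ij}=W_{ipjq}\ein^{pq}.
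\end{equation}

\begin{rem}\label{eigv}
Let $n$ be a unit Ricci eigenvector field on a Riemannian three-manifold. We set
\[
\rho=\ric(n,n),\qquad K=\sca/2-\rho,\qquad m=\operatorname{div}n,
\]
so that $K$ is the sectional curvature of $n^\perp$. We denote by $D\psi$ the
$n^\perp$ component of the gradient $\nabla\psi$. If $\ric=\mu g$ on $n^\perp$,
then $K=\mu-\rho/2$, the planes containing $n$ have curvature $\rho/2$, and the
contracted Bianchi identity reads
\begin{equation}\label{bia}
D\rho=2(\rho-\mu)\nabla_nn,\qquad dK(n)=(\rho-\mu)m.
\end{equation}
\end{rem}

\begin{rem}\label{grad}
Let the unit Ricci eigenvector field $n$ be the gradient of a function $z$. A
subscript $z$ then denotes the derivative along $n$. On $n^\perp$ we have the
shape operator $\Pi=\nabla n$ and the Jacobi operator $\cR=\ric-K$, and
\begin{equation}\label{ric}
\nabla_n\Pi+\Pi^2=-\cR,\qquad m_z+|\Pi|^2=-\rho.
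\end{equation}
Each level surface of $z$ has Gaussian curvature $K+\det\Pi$, and $\Pi$ is a
Codazzi tensor on it. For any function $\psi$, the $n^\perp$ component of
$\nabla_n\nabla\psi$ is $\nabla_nD\psi=D\psi_z-\Pi D\psi$. Applying this to
$\psi$ and to $\psi_z$, we see that
\begin{equation}\label{dzz}
D\psi_z=\Pi D\psi\ \text{ and }\ D\psi_{zz}=-\cR D\psi\quad\text{whenever }
\nabla d\psi(n,\cdot)=0\text{ on }n^\perp.
\end{equation}
\end{rem}

\section{Warped products}
Given a Riemannian three-manifold $(M,\gamma)$ and a function $f>0$ on $M$, we
consider the \emph{static} metric
\begin{equation}\label{sta}
\bg=\gamma+f^2dt^2.
\end{equation}
It is a conformal product of type $3+1$. Using the curvature and connection of
$\gamma$, we define self-adjoint endomorphisms of $TM$ by
\[
P=\sca/2-\ric,\qquad H=-f^{-1}\nabla df,\qquad S=(P+H)/2,\qquad N=(P-H)/2.
\]

\begin{lem}\label{stat}
The metric \eqref{sta} is weakly Einstein if and only if
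\begin{equation}\label{ph}
P^2=H^2,
\end{equation}
that is, $SN+NS=0$. For any metric \eqref{sta}, $\bsc=4\tr S$, both $\bW^\pm$
have the spectrum of $S-\bsc/12$, and the spectrum of $\bei$ consists of $-\tr
N$ and the eigenvalues of $\tr N-2N$.
\end{lem}

\begin{proof}
Use an orthonormal frame with $v_4=f^{-1}\partial_t$, and indices in
$\{1,2,3\}$. Then $\overline
R_{ijkl}=\epsilon_{ijp}\epsilon_{klq}P_{pq}$, $\overline R_{i4j4}=H_{ij}$ and
$\overline R_{ijk4}=0$. The triple contraction is therefore block-diagonal, with
the blocks $2(|P|^2-P^2+H^2)$ and $2|H|^2$. It is a multiple of $\bg$ if and
only if $P^2-H^2=|P|^2-|H|^2$, and taking traces shows that both sides then
vanish. The Ricci tensor has the blocks $\tr P-P+H$ and $\tr H$. This gives
$\bsc$ and $\bei$, and shows that $\bW_{i4j4}$ are the components of
$S-\bsc/12$, while $\bW_{ijk4}=0$.
\end{proof}

\begin{rem}\label{types}
Let $J$ be the $3\times3$ matrix whose only nonzero entries are
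$J_{12}=J_{21}=1$. At a regular point, \eqref{ph} says that in some orthonormal
basis one of the following holds:
\[
\begin{array}{lll}
\text{(a)}&N=\diag(0,0,a),&S=\diag(p,q,0),\\
\text{(b)}&N=\diag(a,a',0),&S=\diag(0,0,q),\\
\text{(c)}&N=\diag(a,-a,0),&S=pJ+\diag(0,0,q),\\
\text{(d)}&N=\diag(a,-a,a'),&S=pJ.
\end{array}
\]
Indeed, if $N=\diag(a_1,a_2,a_3)$, then \eqref{ph} reads $(a_i+a_j)S_{ij}=0$.
Rank one of $N$ leads to (a), rank two to (b) or (c), and rank three to (d),
after a rotation within an eigenspace of $N$ where necessary.
\end{rem}

\section{Conformal changes of $3+1$ product metrics}
Let $(M,g)$ be a Riemannian three-manifold, $I$ an open interval with the
coordinate $t$, and
\begin{equation}\label{cp}
\bg=(g+dt^2)/\hi^2,\qquad\hi:M\times I\to(0,\infty).
\end{equation}
A dot stands for $\partial/\partial t$, while $d,\nabla,\Delta,\ric,\ein,\sca$
refer to $(M,g)$. Set
\[
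\kappa=\bsc/(6\hi^2),\qquad\sym=2\nabla d\hi+\hi\,\ric-2\ddot\hi\,g.
\]
By the usual formulae for conformal changes \cite[Sect.~7]{DPS}, $\hi\,\bei$ is
the traceless part of $\sym+2(d\dot\hi\otimes dt+dt\otimes d\dot\hi)$, and
\begin{equation}\label{sca}
(\sca-6\kappa)\hi^2+6\hi(\Delta\hi+\ddot\hi)=12(|d\hi|^2+\dot\hi^2).
\end{equation}

\begin{lem}\label{alg}
Let an orthonormal basis $v_1,v_2,v_3$ diagonalize $\ein$ at a point, with the
eigenvalues $\theta_i$. Then $\bg$ satisfies \eqref{iff} there if and only if,
whenever $\{i,j,k\}=\{1,2,3\}$,
\begin{equation}\label{lin}
(\theta_i-\kappa)(\sym_{jj}+\sym_{kk}-\sym_{ii})=(\theta_i+2\kappa)\,\sym_{jk}
=(\theta_i+2\kappa)\,d\dot\hi(v_i)=0.
\end{equation}
Both $\bW^\pm$ have the eigenvalues $-\hi^2\theta_i/2$.
\end{lem}

\begin{proof}
Put $v_4=\partial_t$. Up to symmetries, the only nonzero components of the Weyl
tensor $W$ of $g+dt^2$ are $W_{i4i4}=W_{jkjk}=-\theta_i/2$, which gives the last
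claim. Acting on traceless symmetric tensors, $W$ has the eigenvalue $-\theta_i$
on $v_i^2+v_4^2-v_j^2-v_k^2$, and $\theta_i/2$ on the symmetric products
$v_jv_k$ and $v_iv_4$. These nine tensors form an orthogonal basis. Condition
\eqref{iff} for $\bg$ reads $W\bei=-\kappa\,\bei$, and its components are
\eqref{lin}.
\end{proof}

\begin{rem}\label{kap}
Let $\bg$ be weakly Einstein. Where $\bei\ne0$, \eqref{lin} forces $\kappa$ to
be one of the six numbers $\theta_i,-\theta_i/2$. These do not depend on $t$, so
$\dot\kappa=0$ there. Hence \eqref{lin} remains true with $\hi$ and $\sym$
replaced by $\dot\hi$ and $\dot\sym$.
\end{rem}

\begin{rem}\label{quad}
We will use the following device, taken from \cite[Sect.~20]{DPS}. Suppose that
$\dot\kappa=0$ and $\hi=\alpha+\phi T$, where $\alpha,\phi$ are functions on $M$
and $T$ is a function of $t$ with $\dot T\ne0$ and $\dddot T=\Lambda\dot T$ for
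a constant $\Lambda$. Then $\ddot T=\Lambda T+c_1$ and $\dot T^2=\Lambda
T^2+2c_1T+c_0$ with constants $c_0,c_1$. Thus \eqref{sca} is a polynomial
identity in $T$, and its leading coefficient gives
\begin{equation}\label{top}
(\sca-6\kappa-6\Lambda)\phi^2+6\phi\Delta\phi=12|d\phi|^2.
\end{equation}
\end{rem}

\begin{rem}\label{rep}
In Remark~\ref{grad}, suppose that $\cR=\rho/2$. Then $\ein$ has the eigenvalues
$(\theta,\theta,-2\theta)$, with $v_3=n$, $6\theta=2K-\rho$ and
$\sca-6\theta=3\rho$. Let $Y$ be the Laplacian of $\hi$ along the level surfaces
of $z$, so that $\Delta\hi=\hi_{zz}+m\hi_z+Y$. The equality
$\sym_{33}=\sym_{11}+\sym_{22}$ reads
\begin{equation}\label{L}
\hi_{zz}+\ddot\hi=Y+m\hi_z+K\hi.
\end{equation}
Given \eqref{L}, formula \eqref{sca} shows that $\kappa=\theta$ if and only if
\begin{equation}\label{Q}
(\rho-2K)\hi^2+4\hi(\hi_{zz}+\ddot\hi)=4(|D\hi|^2+\hi_z^2+\dot\hi^2).
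\end{equation}
If $\hi$ is a function of $z,t$ satisfying \eqref{L} and \eqref{Q}, then
\eqref{lin} holds, and so $\bg$ is weakly Einstein.
\end{rem}

\section{Examples}
The next three theorems are proved in Sect.~\ref{pe} and~\ref{pc}. A prime
denotes the derivative of a function of one variable.

\begin{thm}\label{exone}
Let $\sigma$ be a function of $z$, let $f>0$ be a function of $z,t$, and let
$h_z$ be a family of surface metrics, such that one of the following holds.
\begin{enumerate}
\item[(I)] $h_z=h$ is independent of $z$ and has constant curvature $c$, while
\[
f_{zz}+\ddot f=0,\qquad2(f_z^2+\dot f^2)=(\sigma''+ce^{2\sigma})f^2.
\]
\item[(II)] $h_z=e^{2\xi}dx^2+e^{-2\xi}dy^2$ and $f=e^{\lambda t}\phi$, for a
constant $\lambda\ne0$ and functions $\xi,\phi$ of $z$ with
\[
\xi'=e^{2\sigma},\qquad\phi''=-(\lambda^2+e^{4\sigma})\phi,\qquad
\sigma''=2\lambda^2+2(\phi'/\phi)^2.
\]
\end{enumerate}
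Then the metric $\bg=f^2[e^{2\sigma}(dz^2+dt^2)+h_z]$, which is \eqref{cp} for
\begin{equation}\label{gph}
g=dz^2+e^{-2\sigma}h_z,\qquad\hi=e^{-\sigma}/f,
\end{equation}
is weakly Einstein. Both $\bW^\pm$ have the spectrum
$(\bsc/6,-\bsc/12,-\bsc/12)$.
\end{thm}

\begin{rem}
The metrics (I) are special cases of \cite[Theorem 9.1(i)]{DPS}, and they too
reduce to an ordinary differential equation. If $f$ is nonconstant, the
Euclidean norm $\psi=|d\log f|$ is a positive function of $z$. The metric
$\psi^2(dz^2+dt^2)$ is the pullback of the Poincar\'e metric under a conformal
map with imaginary part $f$, so $(\log\psi)''=\psi^2$. After an affine change of
$z,t$, the function $1/\psi$ is thus $z$, $\sin z$ or $\sinh z$. Accordingly,
$f$ is the imaginary part of the image of $t+iz$, $e^{t+iz}$ or
$i\tanh[(z+it)/2]$ under an element of $\mathrm{PSL}(2,\mathbb R)$, and $\sigma$
is any solution of $\sigma''+ce^{2\sigma}=2\psi^2$.
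\end{rem}

\begin{thm}\label{extwo}
Given $\varepsilon=\pm1$ and constants $c_0,c_1$, set
$\sigma=c_0+c_1z-\varepsilon(z^2+\log\sin z)$ for $0<z<\pi$. Then
\begin{equation}\label{sol}
\bg=e^{2\sigma}(dx^2+dz^2)+(e^{-2x}dy^2+e^{2x}dt^2)\sin^2z
\end{equation}
is a proper weakly Einstein static metric. In Remark~\ref{types} it has type
{\rm(c)} if $\varepsilon=1$. If $\varepsilon=-1$, it has type {\rm(d)} and is
scalar-flat.
\end{thm}

\begin{thm}\label{excpt}
Let $\omega=\sqrt7/2$, and let $L\approx1.635$ be the least positive root of
\begin{equation}\label{root}
\tan(\sqrt7L)=\sqrt7\tanh L.
\end{equation}
For $e^{-L}\le x\le e^L$, set
\[
F(x)=1+\sqrt x\left[\frac{\sinh(L/2)}{\sin\omega L}\sin(\omega\log x)
-\frac{\cosh(L/2)}{\cos\omega L}\cos(\omega\log x)\right].
\]
If $h$ is the metric of the unit two-sphere and $y$ has the period
$4\pi/F'(e^{-L})$, then
\begin{equation}\label{cpt}
\bg=F^{-1}dx^2+F\,dy^2+x^2h
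\end{equation}
extends to a real-analytic proper weakly Einstein metric on $S^2\times S^2$.
\end{thm}

Locally, \eqref{cpt} belongs to the family in \cite[Theorem 9.1(ii)]{DPS}. The
new point is that one member of that family closes up. The closing conditions
are the standard ones, as used for Page's metric \cite{Page}. An Euler equation
similar to \eqref{eul} below governs the K\"ahler examples of \cite{DEKP}.

\section{Proofs of Theorems~\ref{exone} and~\ref{extwo}}\label{pe}
\begin{proof}[Proof of Theorem~\ref{exone}]
Put $\delta=0$ in case (I), and $\delta=e^{2\sigma}$, $c=0$ in case (II). For
$g$ in \eqref{gph} and $n=\nabla z$, the operator $\Pi$ has the eigenvalues
$-\sigma'\pm\delta$ and is parallel along the level surfaces of $z$. So $n$ is a
Ricci eigenvector field. As $\delta'=2\sigma'\delta$, \eqref{ric} and the Gauss
equation give $\cR=\rho/2$ and
\begin{equation}\label{mrk}
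m=-2\sigma',\qquad\rho=2(\sigma''-\sigma'^2-\delta^2),\qquad
K=ce^{2\sigma}-\sigma'^2+\delta^2.
\end{equation}
For the moment, let $f>0$ be any function of $z,t$, and put $\ell=\log f$. For
$\hi=e^{-\sigma}/f$, equations \eqref{L} and \eqref{Q} become
\[
\ell_z^2+\dot\ell^2-\ell_{zz}-\ddot\ell=\sigma''+ce^{2\sigma}+\delta^2,\qquad
-2(\ell_{zz}+\ddot\ell)=\sigma''+ce^{2\sigma}+2\delta^2.
\]
This pair is equivalent to
\begin{equation}\label{feq}
f_{zz}+\ddot f=-\delta^2f,\qquad2(f_z^2+\dot f^2)=(\sigma''+ce^{2\sigma})f^2.
\end{equation}
Both (I) and (II) imply \eqref{feq}. Remark~\ref{rep} and Lemma~\ref{alg}
complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extwo}]
The metric is \eqref{sta} with $f=e^x\sin z$ and
$\gamma=e^{2\sigma}(dx^2+dz^2)+k^2dy^2$, where $k=e^{-x}\sin z$. On the
$xz$-surface, $f$ and $k$ are harmonic, and the Gaussian curvature is
$-e^{-2\sigma}\sigma''$. Along this surface, $P$ and $H$ are the intrinsic
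tensors $k^{-1}\nabla dk$ and $-f^{-1}\nabla df$. In the $y$ direction they
equal, respectively, the Gaussian curvature and $-\gamma(\nabla\log k,\nabla\log
f)$. Set
\[
a=1+\sigma'\cot z,\qquad p=\sigma'-\cot z,\qquad q=1-\cot^2z,
\]
so that $\sigma''=-\varepsilon q$. In the orthonormal frame along
$\partial_x,\partial_z,\partial_y$ we get
\begin{equation}\label{mat}
e^{2\sigma}P=\begin{pmatrix}a&p&0\\p&-a&0\\0&0&\varepsilon q\end{pmatrix},\qquad
e^{2\sigma}H=\begin{pmatrix}-a&p&0\\p&a&0\\0&0&q\end{pmatrix}.
\end{equation}
Thus \eqref{ph} holds, and the types are as claimed. Since $a(\pi/2)=1$ and
$p'=\sigma''+\csc^2z$ is not identically zero, neither $\bei$ nor $\bW$ vanishes
identically.
\end{proof}

\section{Proof of Theorem~\ref{excpt}}\label{pc}
First consider \eqref{cpt} for any function $F>0$ of $x>0$ and any surface
metric $h$ of constant curvature $c$. It is static, with $y$ in the role of $t$,
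and
\[
P=\diag\Big(\frac{c-F}{x^2},-\frac{F'}{2x},-\frac{F'}{2x}\Big),\qquad
H=\diag\Big(-\frac{F''}2,-\frac{F'}{2x},-\frac{F'}{2x}\Big).
\]
By Lemma~\ref{stat}, it is weakly Einstein if and only if, at each point, either
$P=H$, which is the Einstein condition, or
\begin{equation}\label{eul}
x^2F''=2(c-F).
\end{equation}
A nonconstant solution of \eqref{eul} gives a proper metric, since then
$N=\diag((c-F)/x^2,0,0)$ and $\bsc=-4F'/x$ are not identically zero.

For $c=1$, the solutions of \eqref{eul} are
$F=1+\sqrt x\,[\alpha\cos(\omega\log x)+\beta\sin(\omega\log x)]$. Given any
$L>0$, the conditions $F(e^{\pm L})=0$ amount to
\begin{equation}\label{ab}
\alpha\cos\omega L=-\cosh(L/2),\qquad\beta\sin\omega L=\sinh(L/2).
\end{equation}
When they hold,
\begin{equation}\label{fp}
F'(e^{\pm L})=-\tfrac12e^{\mp L}
+\omega e^{\mp L/2}(\beta\cos\omega L\mp\alpha\sin\omega L),
\end{equation}
and therefore
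\begin{equation}\label{sum}
F'(e^{L})+F'(e^{-L})=\sqrt7\sinh L\cot(\sqrt7L)-\cosh L.
\end{equation}
The function $\tan(\sqrt7L)-\sqrt7\tanh L$ vanishes at $0$ and is strictly
increasing between its poles. So \eqref{root} has exactly one root with
$0<\sqrt7L<2\pi$, and it satisfies $\pi<\sqrt7L<3\pi/2$.

Fix this root and define $\alpha,\beta$ by \eqref{ab}. As $\pi/2<\omega
L<3\pi/4$, we have $\alpha,\beta>0$. Then \eqref{fp} gives $F'(e^L)<0$, and
\eqref{sum} gives $F'(e^{-L})=-F'(e^L)>0$. The zeros of $F'$ are simple and, in
the variable $\log x$, lie $\pi/\omega$ apart. Since $2L<2\pi/\omega$, the
interval $(e^{-L},e^L)$ contains at most two of them. Their number is odd, so
there is exactly one, and $F>0$ on the interval.

Let $u=\int F^{-1/2}dx$ be the distance from either endpoint. Then $x$ is an
even analytic function of $u$, and $\sqrt F=|dx/du|$ extends to an odd one, with
derivative $F'(e^{-L})/2$ at $u=0$. For the stated period of $y$, the metric
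$du^2+F\,dy^2$ and the positive function $x$ thus extend analytically to $S^2$.
This proves the theorem.\qed

\section{Classification theorems}
\begin{thm}\label{main}
Let $\bg=(g+dt^2)/\hi^2$ be a weakly Einstein metric on $M\times I$, and let $U$
be a connected component of its set of regular points. Then one of the following
holds.
\begin{enumerate}
\item[(i)] $\dot\hi=0$ on $U$. Locally in $U$, the metric $\bg$ is \eqref{sta}
with $\gamma=g/\hi^2$ and $f=1/\hi$, and these satisfy \eqref{ph}.
\item[(ii)] $\dot\hi\ne0$ on a dense subset of $U$. Near every point of $U$, the
pair $g,\hi$ is given by \eqref{gph}, for data of type {\rm(I)} or {\rm(II)} in
Theorem~\ref{exone}.
\end{enumerate}
Conversely, all metrics described in {\rm(i)} and {\rm(ii)} are weakly Einstein.
\end{thm}

The next two theorems also use the $2+2$ classification \cite[Theorems 9.1
and 16.1]{DPS}, in the following form. Let $(\hat g+\tilde g)/\hi^2$ be weakly
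Einstein, for surface metrics $\hat g,\tilde g$, and let $\hat K$ be the
Gaussian curvature of $\hat g$. Near any regular point, after switching the
factors if necessary, $\tilde g$ has constant curvature $c$, $\hi$ is a function
on the first factor, and, with respect to $\hat g$,
\begin{equation}\label{tt}
\begin{array}{ll}
\text{either}&\Delta\hi^{-1}=0\ \text{ and }\ 2|d\hi|^2=(c-\hat K)\hi^2,\\
\text{or}&2\nabla d\hi=(\Delta\hi)\hat g\ \text{ and }\
(\hat K+c)\hi^2+\hi\Delta\hi=2|d\hi|^2.
\end{array}
\end{equation}

\begin{thm}\label{allcp}
Near a regular point, a metric in dimension four is a weakly Einstein conformal
product if and only if it is isometric to a static metric \eqref{sta} satisfying
\eqref{ph}.
\end{thm}

\begin{thm}\label{uniq}
Let $\hat g,\tilde g$ be real-analytic metrics on closed surfaces, and let $\hi$
be a positive real-analytic function on their product. If $(\hat g+\tilde
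g)/\hi^2$ is a proper weakly Einstein metric, then it is homothetic to the
metric of Theorem~\ref{excpt}, or to its quotient $S^2\times\mathbb{RP}^2$.
\end{thm}

\section{Four lemmas needed for Theorem~\ref{main}}\label{fl}
We write $\chi=\dot\hi$ and assume that
\begin{equation}\label{as1}
\text{\eqref{cp} is weakly Einstein, all points are regular, and $\chi\ne0$
everywhere.}
\end{equation}
Thus $\ein\ne0$, and $\kappa$ is a function on $M$ by Remark~\ref{kap}.

\begin{lem}\label{l1}
Under \eqref{as1}, $d\chi\ne0$ on a dense set.
\end{lem}

In the other three lemmas we assume, in addition to \eqref{as1}, that
\begin{equation}\label{as2}
d\chi\ne0\text{ everywhere, and the number of distinct eigenvalues of $\ein$ is
constant.}
\end{equation}
By \eqref{lin}, $\nabla\chi$ is then an eigenvector of $\ein$ for the eigenvalue
$-2\kappa$, which is simple or double.

\begin{lem}\label{l2}
The tensor $\ein$ does not have three distinct eigenvalues.
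\end{lem}

\begin{lem}\label{l3}
If $-2\kappa$ is a simple eigenvalue of $\ein$, then its unit eigenvector field
$n$ is locally a gradient, $\ein$ has the spectrum $(\kappa,\kappa,-2\kappa)$,
equations \eqref{L} and \eqref{Q} hold, and $D\hi=D\rho=Dm=DK=0$.
\end{lem}

\begin{lem}\label{l4}
The eigenvalue $-2\kappa$ of $\ein$ is not double.
\end{lem}

All four statements are local, and in their proofs we shrink $M\times I$
whenever convenient.

\section{Proofs of the first three lemmas}
\begin{proof}[Proof of Lemma~\ref{l1}]
Otherwise $\hi=\alpha+T$ on some open set, with $\alpha$ a function on $M$ and
$T$ a function of $t$. Then $\dot\sym=\dot T\ric-2\dddot Tg$, and
Remark~\ref{kap} gives
\[
(\theta_i-\kappa)(\sca/3-2\theta_i-2\dddot T/\dot T)=0,\qquad i=1,2,3.
\]
Some $\theta_i$ differs from $\kappa$, since $\ein\ne0$. So $\dddot T/\dot T$ is
a constant $\Lambda$. By \eqref{top} with $\phi=1$, we have
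$\sca=6\kappa+6\Lambda$. The displayed equation becomes $(\theta_i-\kappa)^2=0$
for all $i$, a contradiction.
\end{proof}

In the next two proofs, $\theta_3=-2\kappa$ is simple and $n=v_3$. By
\eqref{lin} and Remark~\ref{kap},
\begin{equation}\label{mix}
D\chi=0,\qquad\nabla d\hi(n,\cdot)=\nabla d\chi(n,\cdot)=0\ \text{ on }n^\perp.
\end{equation}
As $\nabla\chi$ is a nonzero multiple of $n$, the distribution $n^\perp$ is
integrable and $\nabla_nn=0$. Hence, locally, $n=\nabla z$, and $\chi$ is a
function of $z,t$ with $\chi_z\ne0$. Also, $\sca-6\kappa=\sca+3\theta_3=3\rho$.

\begin{proof}[Proof of Lemma~\ref{l2}]
Suppose that $\theta_1,\theta_2,\theta_3$ are distinct. As
$\theta_1+\theta_2=2\kappa$, neither $\theta_1$ nor $\theta_2$ equals $\kappa$.
So \eqref{lin} gives $\sym_{11}=\sym_{22}$ and $\sym_{33}=0$, and the same holds
for $\dot\sym$. The equality $\dot\sym_{11}=\dot\sym_{22}$ reads
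\begin{equation}\label{wz}
2w(\Pi_{11}-\Pi_{22})+\theta_1-\theta_2=0,\qquad\text{where }w=\chi_z/\chi\ne0.
\end{equation}
Thus $\Pi_{11}\ne\Pi_{22}$, and $w$ is a function of $z$ alone. It follows that
$\hi=\alpha+\phi T$ for functions $\alpha$ on $M$, $\phi$ of $z$ and $T$ of $t$,
with $\phi'=w\phi$. From $\dot\sym_{33}=0$ we get $\dddot T=\Lambda\dot T$ for a
constant $\Lambda$, and
\begin{equation}\label{rho}
\rho=2\Lambda-2(w'+w^2).
\end{equation}
Now \eqref{top} reads $\rho-2\Lambda+2(w'+w^2+mw)=4w^2$, so $m=2w$. By
\eqref{ric}, $|\Pi|^2=2w^2-2\Lambda$. On the other hand $|\Pi|^2>m^2/2=2w^2$,
since $\Pi_{11}\ne\Pi_{22}$. Hence $\Lambda<0$. Adding a constant to $T$, and
changing $\alpha$ accordingly, we may assume that
\[
\ddot T=\Lambda T,\qquad\dot T^2=\Lambda T^2+c_0,\qquad c_0>0.
\]

The tensor $2\nabla d\alpha+\alpha\ric=\sym-T\dot\sym/\dot T$ satisfies the same
linear conditions as $\sym$. In particular, $2\alpha_{zz}+\rho\alpha=0$, and
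\eqref{dzz} applies to $\alpha$. As $D\rho=0$, we obtain $\cR
D\alpha=\rho\,D\alpha/2$. The eigenvalues of $\cR$ are distinct and have sum
$\rho$, so $D\alpha=0$. The equality of the $11$ and $22$ components, compared
with \eqref{wz}, now gives $\alpha_z=w\alpha$. By \eqref{rho},
$0=2\alpha_{zz}+\rho\alpha=2\Lambda\alpha$, so $\alpha=0$. Then \eqref{sca} and
\eqref{top} yield $c_0\phi^2=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l3}]
By Lemma~\ref{l2}, $\theta_1=\theta_2=\kappa\ne0$. So \eqref{lin} gives
$\sym_{33}=\sym_{11}+\sym_{22}$, and Remark~\ref{rep} yields \eqref{L} and
\eqref{Q}. Also $D\rho=0$, by \eqref{bia}. Differentiating \eqref{L} in $t$, we
get
\begin{equation}\label{chi}
\chi_{zz}+\ddot\chi=m\chi_z+K\chi,
\end{equation}
and hence $\chi_zDm+\chi DK=0$. If $Dm\ne0$ on an open set, then $\chi_z/\chi$
is independent of $t$ there. As before, $\hi=\alpha+\phi T$, with $\phi$ a
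function of $z$ and $\phi'\ne0$, and \eqref{chi} makes $\dddot T/\dot T$
constant. But then \eqref{top} expresses $m$ as a function of $z$, a
contradiction. So $Dm=DK=0$.

It remains to show that $p=D\hi$ vanishes. By \eqref{mix} and \eqref{dzz}, $p$
and $Y$ are independent of $t$, while $D\hi_z=\Pi p$ and $D\hi_{zz}=-\rho p/2$.
Applying $D$ to \eqref{Q} and using \eqref{L}, we find that
\[
Yp-D|p|^2=\hi_z(2\Pi-m)p.
\]
Only the factor $\hi_z$ depends on $t$, and $\chi_z\ne0$. So both sides vanish.
Suppose that $p\ne0$ on an open set. There $\Pi=m/2$, and $p$ is an eigenvector,
for the eigenvalue $Y/2$, of the Hessian of $\hi$ along the level surfaces. This
Hessian is therefore $Y/2$ times the metric, and the Ricci identity gives
$DY=-2(K+m^2/4)p$. Applying $D$ to \eqref{L}, we obtain
\[
-\rho p/2=-2(K+m^2/4)p+m^2p/2+Kp=-Kp.
\]
Hence $6\kappa=2K-\rho=0$, a contradiction.
\end{proof}

\section{Proof of Lemma~\ref{l4}}
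Suppose that $\ein$ has the spectrum $(-2\kappa,-2\kappa,4\kappa)$, so that
$\kappa\ne0$. Let $n$ be a unit eigenvector field for $4\kappa$. In
Remark~\ref{eigv} we then have $\ric=\mu g$ on $n^\perp$, $\rho=\mu+6\kappa$ and
$\sca=3\mu+6\kappa$. By \eqref{lin},
\begin{equation}\label{b0}
d\chi(n)=0,\qquad\sym(n,n)=0,\qquad\sym=0\ \text{ on }n^\perp\times n^\perp.
\end{equation}
In particular $\tr\sym=0$, that is, $\Delta\hi=3\ddot\hi-\sca\hi/2$. So
\eqref{sca} becomes
\begin{equation}\label{nu}
|d\hi|^2+\dot\hi^2=2\hi\ddot\hi-\nu\hi^2,\qquad\text{where }\nu=(\mu+3\kappa)/2.
\end{equation}

\subsection*{Elimination of $t$}
Since $d\chi(n)=0$, we have $\nabla d\chi(n,\cdot)=-d\chi(\nabla n)$. The
$t$-derivative of \eqref{b0} thus gives $\ddot\chi=\mathcal D\chi$, for the
operator $\mathcal D\psi=\rho\psi/2-d\psi(\nabla_nn)$ on $M$. It also expresses
all of $\nabla d\chi$ linearly through $\chi$ and $d\chi$, with coefficients
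independent of $t$. A solution of such a system is determined by its $1$-jet at
one point. So the functions $\chi(\cdot,t)$, $t\in I$, span a finite-dimensional
space. This space contains each $\ddot\chi(\cdot,t)$ and is therefore $\mathcal
D$-invariant. Solving $\ddot\chi=\mathcal D\chi$ in it, we write $\hi$ as a
finite sum
\[
\hi=\sum t^je^{\lambda t}\phi_{\lambda,j},\qquad\lambda\in\mathbb C,
\]
with complex-valued functions $\phi_{\lambda,j}\not\equiv0$ on $M$.

Choose $\lambda$ of largest modulus, then the largest $j$ for this $\lambda$,
and put $\phi=\phi_{\lambda,j}$ and $\Lambda=\lambda^2$. If $\lambda=0$, then
$j\ge1$, because $\chi\ne0$. In either case \eqref{b0} gives $d\phi(n)=0$. We
compare the coefficients of $t^je^{\lambda t}$ in \eqref{b0}, and those of
$t^{2j}e^{2\lambda t}$ in \eqref{nu}. For a local branch $u$ of $\log\phi$, and
$g$ extended complex-bilinearly, the result is
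\begin{equation}\label{u}
\begin{array}{l}
du(n)=0,\qquad g(\nabla u,\nabla u)=\Lambda-\nu,\\[2pt]
\nabla du+du\otimes du=\Lambda g-\ric/2\quad\text{on }n^\perp\times
n^\perp\text{ and on }(n,n).
\end{array}
\end{equation}
Differentiating the second equality along $n^\perp$, we get
$-D\nu=(2\nu-\mu)\nabla u=3\kappa\nabla u$. Thus $du$ is real, and so is
$\Lambda$. We may assume that $u$ is real. If $du$ vanished on an open set,
\eqref{u} would give $\mu=\rho$, that is, $\kappa=0$. So we may also assume that
$du\ne0$ everywhere. We will show that \eqref{u} is contradictory.

\subsection*{The structure equations}
Put $w=|du|$ and $\delta=3\kappa/(2w)\ne0$. Take an orthonormal frame with
$v_1=\nabla u/w$ and $v_3=n$. For the rest of this section, a subscript $i$ on
$w,\delta,A,B,C,Q,\tau,\ell$ denotes the derivative along $v_i$. From
$\nu=\Lambda-w^2$ we get
\begin{equation}\label{cur}
K=\Lambda-w^2-3w\delta,\qquad\rho/2=\Lambda-w^2+w\delta,\qquad\rho-\mu=4w\delta.
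\end{equation}
By \eqref{u}, $\nabla du$ has the diagonal entries $w\delta$, $w(w+\delta)$,
$w(w-\delta)$, and $\nabla du(v_1,v_2)=0$. Together with the symmetry of $\nabla
du$, this determines part of the connection forms $\omega_{ij}=g(\nabla
v_i,v_j)$. Listing values on $v_1,v_2,v_3$, we have
\[
\begin{array}{ll}
\omega_{12}=(0,\ w+\delta,\ -Q),&\omega_{31}=(A,\ Q,\ \delta-w),\\
\omega_{32}=(Q-\tau,\ C,\ B),&dw=(w\delta,\ 0,\ -wA),
\end{array}
\]
for some functions $A,B,C,Q,\tau$. Hence
\[
\begin{array}{l}
[v_1,v_2]=-(w+\delta)v_2+\tau v_3,\qquad[v_2,v_3]=Cv_2+Bv_3,\\[2pt]
[v_1,v_3]=Av_1+(2Q-\tau)v_2+(\delta-w)v_3.
\end{array}
\]
Applying the three brackets to $w$, and substituting \eqref{cur} in \eqref{bia},
we obtain
\begin{gather}
\delta_2=\tau A,\qquad A_2=AB,\qquad A_1=-wA-\delta_3,\label{s1}\\
\delta_1=3\delta^2-2w\delta,\qquad\delta_2=4B\delta,\qquad
3\delta_3=(2w-\delta)A-4\delta C.\label{s2}
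\end{gather}
The forms $\Omega_{ij}=d\omega_{ij}-\sum_k\omega_{ik}\wedge\omega_{kj}$ satisfy
$\Omega_{12}=-Kv^1\wedge v^2$ and $\Omega_{3i}=(\rho/2)\,v^i\wedge v^3$ for
$i=1,2$, where $v^i$ is the dual coframe. We need six of their components,
simplified by means of \eqref{cur} and \eqref{s2}:
\begin{align}
\Omega_{12}(v_1,v_2):&\quad\Lambda=2w\delta-4\delta^2+Q^2-2\tau Q-AC,
\label{c1}\\
\Omega_{31}(v_1,v_3):&\quad A_3=2\delta^2-2w\delta-\Lambda-A^2-3Q^2+2\tau Q,
\label{c2}\\
\Omega_{12}(v_2,v_3):&\quad2Q_2=4BQ+\delta A+\delta_3,\label{c3}\\
\Omega_{12}(v_1,v_3):&\quad Q_1=AB-2(w+\delta)Q+2\delta\tau,\label{c4}\\
\Omega_{32}(v_1,v_2):&\quad C_1-Q_2+\tau_2=B\tau+(w+\delta)(A-C),\label{c5}\\
\Omega_{32}(v_2,v_3):&\quad B_2-C_3=\Lambda+B^2+C^2-Q^2-\delta^2+w\delta.
\label{c6}
\end{align}
The sum of \eqref{c1} and \eqref{c2} is
\begin{equation}\label{c7}
2Q^2=-2\delta^2-2\Lambda-A^2-AC-A_3.
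\end{equation}
On some nonempty open set, one of the following three cases occurs identically.

\subsection*{Case 1: $A=0$}
By \eqref{s1} and \eqref{s2}, $B=\delta_3=C=0$. Then \eqref{c7} and \eqref{c6}
give $\Lambda=-Q^2-\delta^2$ and $\Lambda=Q^2+\delta^2-w\delta$. So
$w\delta=-2\Lambda$ is constant. As $(w\delta)_1=w\delta(4\delta-2w)$, we get
$w=2\delta$. Thus $w$ is constant, contrary to $w_1=w\delta\ne0$.

\subsection*{Case 2: $A\ne0$ and $B=0$}
Now $\tau=\delta_2=A_2=0$. The bracket $[v_2,v_3]=Cv_2$, applied to $\delta$,
shows that $\delta_3$ is constant along $v_2$. So is $C$, by \eqref{s2}, and
then $Q$, by \eqref{c1}. Equation \eqref{c3} gives $\delta_3=-\delta A$, whence
\[
2C=(1+w/\delta)A,\qquad A_1=(\delta-w)A,\qquad(w/\delta)_1=2w(w-\delta)/\delta.
\]
Substituting these in \eqref{c5}, we get $Aw(w-\delta)/\delta=0$. So $\delta=w$,
$C=A$ and $A_1=0$, while $Q_1=-4wQ$ by \eqref{c4}. Equation \eqref{c1} reads
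$\Lambda=Q^2-A^2-2w^2$. Its derivative along $v_1$ is $0=-8wQ^2-4w^3$, which is
impossible.

\subsection*{Case 3: $AB\ne0$}
Put $k=\delta/A^4$ and $\ell=\log|k|$. By \eqref{s1} and \eqref{s2},
\[
\ell_1=3\delta+2w+4\delta_3/A,\qquad\ell_2=0,\qquad
\ell_3=\delta_3/\delta-4A_3/A.
\]
The forms $du=(w,0,0)$ and $d\log w=(\delta,0,-A)$ are independent and
annihilate $v_2$. So $\ell$ is locally a function of $u$ and $w$, and we may
write
\[
d\ell=(4\alpha+2)\,du+(4\beta+3)\,d\log w,
\]
where $\alpha$ and $\beta$ are constant along $v_2$. Comparing components and
using \eqref{s2}, we get
\[
\begin{array}{c}
\delta_3=(\alpha w+\beta\delta)A,\qquad
4A_3=(\alpha w/\delta+5\beta+3)A^2,\\[2pt]
4AC=[(2-3\alpha)w/\delta-1-3\beta]A^2.
\end{array}
\]
Fix an integral curve of $v_2$. Along it $w,k,\alpha,\beta$ are constant, and
$y=A^2$ is a parameter, since $dy(v_2)=2By\ne0$. Also $\delta=ky^2$. Equations
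\eqref{c7} and \eqref{c1} now show that $Q^2$ and $\tau Q$ are Laurent
polynomials in $y$:
\[
Q^2=-k^2y^4-\tfrac14(\beta+3)y+\cdots,\qquad
2\tau Q=-5k^2y^4+2kwy^2+\tfrac12(\beta-1)y+\cdots,
\]
where the dots stand for linear combinations of $1$ and $1/y$. As $4B\delta=\tau
A$, equation \eqref{c3} reads $\tau(y\,dQ/dy-Q)=\delta[\alpha
w+(1+\beta)\delta]$. Multiplying by $4Q^2$, we obtain an identity between
Laurent polynomials:
\[
2\tau Q\,\Big[y\frac{d(Q^2)}{dy}-2Q^2\Big]=4Q^2ky^2[\alpha w+(1+\beta)ky^2].
\]
The bracket on the left equals $-2k^2y^4+\frac14(\beta+3)y+\cdots$. The
coefficients of $y^8$ give $10=-4(1+\beta)$, so $\beta=-7/2$. Those of $y^5$
give
\[
-\tfrac54(\beta+3)-(\beta-1)=-(\beta+3)(1+\beta),
\]
that is, $41/8=-5/4$. This contradiction proves Lemma~\ref{l4}.\qed

\section{Proofs of Theorems~\ref{main}--\ref{uniq}}
\begin{proof}[Proof of Theorem~\ref{main}]
The converse, and the description in (i), follow from Lemma~\ref{stat} and
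Theorem~\ref{exone}. Assume that $\chi=\dot\hi$ is not identically zero on $U$.
Let $U'$ be the set of points of $U$ near which \eqref{as1} and \eqref{as2}
hold. By Lemma~\ref{l1}, $U'$ is dense in the subset of $U$ where $\chi\ne0$. By
Lemma~\ref{l4}, the conclusions of Lemma~\ref{l3} hold on $U'$.

We first show that $U'$ is dense in $U$. At a point of $U$ in the closure of
$U'$, the spectrum of $\ein$ is $(\kappa,\kappa,-2\kappa)$ with $\kappa\ne0$. So
$n$, and with it $m$ and $K$, extends smoothly to a connected neighborhood $V$
of that point, as an eigenvector field for a simple eigenvalue. By \eqref{chi},
\[
\Delta\chi+\ddot\chi=2m\,d\chi(n)+K\chi
\]
on $V\cap U'$, and hence on its closure in $V$. The same equation holds on the
rest of $V$, an open set on which $\chi=0$. By Aronszajn's theorem \cite{Ar}, a
solution of a linear second-order elliptic equation with smooth coefficients
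that vanishes on a nonempty open subset of $V$ vanishes on $V$. So $U'$ is dense
in $V$. Its closure in $U$ is thus open, and equals $U$. By continuity, the
conclusions of Lemma~\ref{l3} hold throughout $U$.

Near any point of $U$ we now have $n=\nabla z$ and $\cR=\rho/2$, the functions
$m,\rho,K$ depend only on $z$, and $\hi$ depends only on $z,t$. Choose $\sigma$
with $m=-2\sigma'$. By \eqref{ric}, the traceless part $\Sigma$ of $\Pi$
satisfies $\nabla_n\Sigma=2\sigma'\Sigma$, and its eigenvalues $\pm\delta$
depend only on $z$. So $\Sigma$ is either identically zero or nowhere zero.

If $\Sigma=0$, then $g=dz^2+e^{-2\sigma}h$, and the Gauss equation shows that
$h$ has constant curvature. By Sect.~\ref{pe}, $f=e^{-\sigma}/\hi$ satisfies
\eqref{feq} with $\delta=0$. This is case (I).

If $\Sigma\ne0$, we add a constant to $\sigma$ so that $\delta=e^{2\sigma}$. The
orthonormal eigenvector fields $v_1,v_2$ of $\Sigma$ are parallel along $n$. By
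the Codazzi equation, they are also parallel for the intrinsic connection of
each level surface. With $\xi'=\delta$, the fields $n$, $e^{\xi-\sigma}v_1$ and
$e^{-\xi-\sigma}v_2$ therefore commute. So $g$ has the form \eqref{gph}, with
$h_z$ as in (II), and $f=e^{-\sigma}/\hi$ satisfies \eqref{feq} with $c=0$. It
remains to show that $\dot f/f$ is constant.

On the dense set where $f_z^2+\dot f^2\ne0$, write
$-(f_z,\dot f)/f=\psi\,(\cos\vartheta,\sin\vartheta)$, where
$\psi=(\sigma''/2)^{1/2}$. Put $l=\psi'/\psi$ and $\eta=\psi+\delta^2/\psi$. The
symmetry of the second derivatives of $\log f$, together with \eqref{feq}, gives
\[
\vartheta_z=-\eta\sin\vartheta,\qquad\dot\vartheta=\eta\cos\vartheta-l.
\]
The compatibility condition of this system is
$(\eta l-\eta')\cos\vartheta=\eta^2-l'$. Suppose that $\dot\vartheta\ne0$ on an
open set. There $\eta'=\eta l$ and $l'=\eta^2$. The first equality makes
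$\eta/\psi$, and hence $\delta/\psi$, constant. So $l=2\sigma'$ and
$\eta^2=l'=4\psi^2$, which gives $\delta=\psi$. By \eqref{mrk},
$6\kappa=2K-\rho=4\delta^2-2\sigma''=0$, a contradiction. Thus
$\dot\vartheta=0$, so that $f_z/f$ and $\dot f/f$ do not depend on $t$. It
follows that $\dot f/f$ is a constant $\lambda$, nonzero because
$\chi\not\equiv0$. Now \eqref{feq} is the system in (II).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allcp}]
The `if' part is Lemma~\ref{stat}. For the converse it suffices, by the same
lemma, to show that the metric is locally static. A surface metric of constant
curvature has the local form $dx^2+j(x)^2dy^2$ with $j>0$. So the metrics in
\eqref{tt} and in Theorem~\ref{exone}(I) are static, with $y$ in the role of
$t$. The same is evident for (II). By Theorem~\ref{main}, all remaining cases
are static as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniq}]
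The metric is proper and analytic, so \eqref{iff} shows that it has regular
points. By analyticity, $\tilde g$ has constant curvature $c$, $\hi$ is a
function on the first factor, and one line of \eqref{tt} holds globally. If
$\hi$ were constant, we would have $\hat K=\pm c$, and the metric would not be
proper. As harmonic functions on a closed surface are constant, the second line
of \eqref{tt} holds.

The gradient of $x=1/\hi$ for the metric $x^2\hat g$ is minus the $\hat
g$-gradient of $\hi$, and so it is a conformal vector field. By Tashiro's
theorem \cite{Ta}, a closed surface carrying a nonconstant function with a
conformal gradient is a rotationally symmetric sphere, whose two poles are the
only critical points of that function. Thus $x^2\hat g=F^{-1}dx^2+F\,dy^2$ for
$x_1<x<x_2$, where $F>0$ on this interval and
\[
F(x_1)=F(x_2)=0,\qquad F'(x_1)=-F'(x_2)>0.
\]
Our metric is \eqref{cpt} with $h=\tilde g$. It is analytic and not Einstein, so
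$F$ satisfies \eqref{eul}. Integration by parts gives
\[
0=\int_{x_1}^{x_2}F'F''\,dx=2\int_{x_1}^{x_2}(2c-F)F\,x^{-3}dx,
\]
whence $c>0$. Rescaling $x,y,F,h$ and the metric, we may assume that $c=1$ and
$(x_1,x_2)=(e^{-L},e^L)$ for some $L>0$. Then \eqref{ab} holds, and \eqref{sum}
gives \eqref{root}. Every solution of \eqref{eul} with $c=1$ satisfies
$F(e^{2\pi/\omega}x)-1=e^{\pi/\omega}[F(x)-1]$. So $F(e^{2\pi/\omega}x_1)<0$,
which forces $2L<2\pi/\omega$, that is, $\sqrt7L<2\pi$. By Sect.~\ref{pc}, $L$
and $F$ are those of Theorem~\ref{excpt}. Smoothness fixes the period of $y$,
and the second factor is $S^2$ or $\mathbb{RP}^2$.
\end{proof}

\section{Properties of the new examples}\label{pn}
For every metric constructed in \cite[Theorems 9.1 and 9.2]{DPS}, the tensor
$\bei$ has a repeated eigenvalue at each point. For the metrics (II) of
Theorem~\ref{exone}, the tensor $\hi\,\bei$, relative to $g+dt^2$, has the
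eigenvalues
\[
\pm2e^{2\sigma}\hi_z,\qquad\pm(\sym_{33}^2/4+4\lambda^2\hi_z^2)^{1/2}.
\]
Take $\lambda=2$ and the initial data $(\sigma,\sigma',\phi,\phi')=(0,1,1,0)$.
At the initial point these four numbers are distinct, and $6\kappa=-12\ne0$. So
this metric is proper, its simple Weyl eigenvalue is $\bsc/6$, and it arises
from neither construction in \cite{DPS}.

Next, take $\varepsilon=1$ in \eqref{sol}, and choose $c_0,c_1$ so that
$\sigma=0$ and $\sigma'=2$ at $z=\pi/2$. There $(a,p,q)=(1,2,1)$ in \eqref{mat}.
By Lemma~\ref{stat}, $\bsc=4$, while $\bei$ and $\bW^\pm$ have the spectra
\[
(2,-2,0,0)\qquad\text{and}\qquad(5/3,\,2/3,\,-7/3).
\]
Thus $\bW^+$ has three distinct eigenvalues, none equal to $-\bsc/12$, and
$\bei$ does not have two double eigenvalues. This contradicts the conclusion of
\cite[Theorem 16.2(i)]{DPS}. The gap lies in \cite[Remark 6.1]{DPS}: the
eigenbases of $W^+$ and $W^-$ can be reordered independently, and such
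reorderings need not come from permuting a basis of the tangent space. The
correct statement follows from Theorem~\ref{main}. At a regular point where
$\bW^+$ has three distinct eigenvalues, $\dot\hi=0$ nearby and the type in
Remark~\ref{types} is (a), (c) or (d). The construction in \cite[Theorem
9.2]{DPS} yields only type (a).

All four types occur. Theorem~\ref{extwo} realizes (c) and (d). For (a) and (b),
consider $dz^2+a_1^2dx^2+a_2^2dy^2+a_3^2dt^2$, where $a_i$ are functions of $z$,
and put $h_i=a_i'/a_i$. Equation \eqref{ph} holds if
\[
h_i'+h_i^2=\varepsilon_ih_jh_k\qquad\text{whenever }\{i,j,k\}=\{1,2,3\},
\]
with fixed signs $\varepsilon_i$. For generic initial data, the signs $(1,1,-1)$
give type (a) with three distinct Weyl eigenvalues, and $(-1,-1,1)$ give
type (b).

Three questions are not settled here. First, we do not have an explicit list of
all solutions of \eqref{ph}. Secondly, Theorem~\ref{main} shows that a $3+1$
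conformal product with the simple Weyl eigenvalue $-\bsc/3$ on an open set of
regular points must be static, of type (c) with $p=\pm q$, but we do not know
whether such a metric exists. Thirdly, Theorem~\ref{uniq} covers neither
non-analytic metrics nor global products of a closed three-manifold and a
circle.

\begin{thebibliography}{99}
\bibitem{AK} T.~Arias-Marco and O.~Kowalski, \emph{Classification of
4-dimensional homogeneous weakly Einstein manifolds}, Czechoslovak Math. J.
\textbf{65} (2015), 21--59.
\bibitem{Ar} N.~Aronszajn, \emph{A unique continuation theorem for solutions of
elliptic partial differential equations or inequalities of second order}, J.
Math. Pures Appl. (9) \textbf{36} (1957), 235--249.
\bibitem{DEKP} A.~Derdzinski, Y.~Euh, S.~Kim and J.~H.~Park, \emph{On weakly
Einstein K\"ahler surfaces}, Internat. J. Math. \textbf{36} (2025), 2550057.
\bibitem{DPS} A.~Derdzinski, J.~H.~Park and W.~Shin, \emph{Weakly Einstein
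conformal products}, J. Korean Math. Soc. \textbf{63} (2026), 1215--1248;
arXiv:2512.05173.
\bibitem{EPS1} Y.~Euh, J.~H.~Park and K.~Sekigawa, \emph{A curvature identity on
a 4-dimensional Riemannian manifold}, Results Math. \textbf{63} (2013),
107--114.
\bibitem{EPS2} Y.~Euh, J.~H.~Park and K.~Sekigawa, \emph{A generalization of a
4-dimensional Einstein manifold}, Math. Slovaca \textbf{63} (2013), 595--610.
\bibitem{Page} D.~N.~Page, \emph{A compact rotating gravitational instanton},
Phys. Lett. B \textbf{79} (1978), 235--238.
\bibitem{PM} J.~H.~Park and R.~Mari\~no Villar, \emph{Self-dual weakly-Einstein
manifolds}, arXiv:2611.37804.
\bibitem{PS} J.~H.~Park and W.~Shin, \emph{Rigidity of compact four-dimensional
weakly Einstein Ricci solitons}, arXiv:2608.25704.
\bibitem{Ta} Y.~Tashiro, \emph{Complete Riemannian manifolds and some vector
fields}, Trans. Amer. Math. Soc. \textbf{117} (1965), 251--275.
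\end{thebibliography}

\end{document}
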